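\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\DL}{\mathcal D^{\mathcal L}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sinc}{sinc}

\title{Distance Matrices of Vertex-Transitive Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the distance matrices of vertex-transitive graphs of large diameter, up to scaling and a small error in operator norm, with no assumption on degree or growth. Each comes from an even Lipschitz function on an abelian group that dominates the word length, and every such function occurs. We deduce that the normalized distance Laplacian of such a graph has spectral gap at least $0.852\ldots-o(1)$, a constant attained in the limit by quotients of the lamplighter group. Addressing a problem of Byrne, Johnston, Schildkraut and Tait, we also characterize the families of groups whose Cayley graphs have spectral gap tending to $1$, and show that for orders with no small prime factor the least possible gap tends to $0.782\ldots$.
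\end{abstract}

\section{Introduction}

The \emph{distance matrix} $\cD$ of a connected graph $G$ records the distance $d(u,v)$ between each pair of vertices. Its eigenvalues have been studied since the work of Graham and Pollak \cite{GP} and Graham and Lov\'asz \cite{GL}; see \cite{AH} for a survey. If $T$ is the diagonal matrix of row sums of $\cD$, then the \emph{normalized distance Laplacian} of Reinhart \cite{R} is
\[\DL=I-T^{-1/2}\cD T^{-1/2}.\]
We write its eigenvalues as $0=\partial_1<\partial_2\le\dots\le\partial_n$ and call $\partial_2$ the \emph{spectral gap}.

Byrne, Johnston, Schildkraut and Tait \cite{BJST} showed that $\partial_2\ge(9-4\sqrt2)/7$ for every connected graph, and that $\partial_2>0.718$ for Cayley graphs on abelian groups of odd order. They conjectured that $\partial_2\ge2/3$ in general, and this was recently proved by Kumar and Patra \cite{KP}. They also asked which families of graphs have $\partial_2\to1$, and suggested as a test case the Cayley graphs on abelian groups of order coprime to $\ell!$, with $\ell$ growing.

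The spectral bounds in \cite{BJST,KP} rest on the triangle inequality and hold for finite metric spaces. A graph metric has the further property that long distances are made of short steps. Without symmetry this has no effect on the constant $2/3$, as one sees by attaching a path of slowly growing length to $K_{m,m}$. In this paper we show that for vertex-transitive graphs it has a strong effect, which can be described completely.

There is a well-known result of this kind for graphs of slow growth. Benjamini, Finucane and Tessera \cite{BFT} proved that vertex-transitive graphs whose order is at most polynomial in their diameter converge, after rescaling and along subsequences, to tori. Gelander \cite{Ge} showed that every compact Gromov--Hausdorff limit of rescaled vertex-transitive graphs of growing diameter is a torus. However, many sequences have no compact limit, including hypercubes, expanders and lamplighter graphs. Our first theorem applies to all sequences. The price is a weaker notion of approximation, and a larger class of limiting objects.

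Throughout, graphs are finite and connected, with $n\ge2$ vertices and diameter $D$, and $\|\cdot\|$ is the operator norm.

\begin{definition}
A \emph{profile} $(A,S,f)$ consists of a finite abelian group $A$, a symmetric generating set $S$ with word length $|\cdot|_S$, and a function $f\colon A\to\ZZ_{>0}$ such that, for all $a\in A$ and $s\in S$,
\[f(-a)=f(a),\qquad |f(a+s)-f(a)|\le1,\qquad f(a)\ge|a|_S.\]
A map $\varphi\colon V(G)\to A$ is \emph{balanced} if all of its fibers have the same size. We write $M_{f,\varphi}$ for the $n\times n$ matrix with entries $f(\varphi(v)-\varphi(u))$.
\end{definition}

\begin{theorem}\label{structure}
Let $0<\eps<1$.
\begin{enumerate}[(i)]
\item If $G$ is vertex-transitive and $D\ge D_0(\eps)$, then there are a profile $(A,S,f)$, a balanced map $\varphi\colon V(G)\to A$ and a positive integer $R\le\eps D$ such that
\[\|\cD-R\,M_{f,\varphi}\|\le\eps nD.\]
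The group $A$ is a product of at most $\lceil4/\eps^2\rceil$ cyclic groups.
\item Conversely, for every profile $(A,S,f)$ there are a Cayley graph $G$ of diameter $D=\max f$ and a balanced map $\varphi\colon V(G)\to A$ such that $\|\cD-M_{f,\varphi}\|\le\eps nD$. Moreover, $d(u,v)=f(\varphi(v)-\varphi(u))$ for all but at most $\eps n^2$ pairs $(u,v)$.
\end{enumerate}
\end{theorem}

For comparison, $nD/2\le\|\cD\|\le nD$. Write $\hat f(\chi)$ for the average of $f\chi$, where $\chi$ is a character of $A$, and $\bar f$ for the average of $f$. By Weyl's inequality, Theorem \ref{structure} determines all limiting spectra. Up to $o(1)$ errors and copies of the eigenvalue $1$, the spectra of $\DL$ for vertex-transitive graphs with $D\to\infty$ are exactly the multisets $\{1-\hat f(\chi)/\bar f\}_\chi$ for profiles with $\max f\to\infty$.

Extremal questions about these graphs thus become questions about Lipschitz functions. Our second theorem solves them at both ends of the spectrum. Let
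\[\kappa=\max_{0\le\beta\le\pi}\frac{-4\cos\beta}{\pi^2+2\beta^2}\approx0.148.\]

\begin{theorem}\label{gap}
There is an absolute constant $C$ such that every vertex-transitive graph satisfies
\[1-\kappa-\frac C{\sqrt D}\le\partial_2\le\partial_n\le1+\frac4{\pi^2}+\frac C{\sqrt D}.\]
Both constants are optimal. There are $4$-regular Cayley graphs with $D\to\infty$ and $\partial_2\to1-\kappa\approx0.852$, and cycles have $\partial_n\to1+4/\pi^2$.
\end{theorem}

Next we determine which groups force $\partial_2\to1$.

\begin{theorem}\label{one}
Let $\mathcal F$ be a family of finite groups, and let $G$ range over all connected Cayley graphs on members of $\mathcal F$.
\begin{enumerate}[(i)]
\item We have $\partial_2\to1$ as $n\to\infty$ if and only if the least dimension of a nontrivial complex representation of $\Gamma\in\mathcal F$ tends to infinity with $|\Gamma|$.
\item We have $\partial_2\to1$ as $D\to\infty$ if and only if, for each $r$, the cyclic quotients of subgroups of index at most $r$ in members of $\mathcal F$ have bounded order.
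\end{enumerate}
In each case the condition gives $\partial_2\to1$ and $\partial_n\to1$ over all graphs on which members of $\mathcal F$ act transitively.
\end{theorem}

The condition in (i) is quasirandomness in the sense of Gowers \cite{Go}, and it holds for nonabelian simple groups. The condition in (ii) also holds for symmetric groups and for groups of bounded exponent.

Finally, we settle the test case from \cite{BJST}. There the gap need not tend to $1$, and we find the exact limit of its infimum. Let $\alpha\in(0,\pi/2)$ solve $\tan\alpha=\pi+\alpha$, and let $\lambda=\cos\alpha=0.2172\ldots$.

\begin{theorem}\label{coprime}
Every vertex-transitive graph whose order is coprime to $\ell!$ has
\[\partial_2\ge1-\lambda-O(\ell^{-2}),\]
and for every $n$ some Cayley graph on $\ZZ_n$ has $\partial_2\le1-\lambda+O(1/n)$. Moreover, every Cayley graph on an abelian group of odd order has $\partial_2\ge3/4$, and this constant is optimal.
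\end{theorem}

Section \ref{prelim} collects the tools we need. Theorem \ref{structure} is proved in Section \ref{structure section}, and Theorems \ref{gap}, \ref{one} and \ref{coprime} are proved in Section \ref{gap section}.

\section{Notation and preliminaries}\label{prelim}

We use $\EE$ for averages, and set $\sinc x=(\sin x)/x$ and $\TT=\RR/2\pi\ZZ$. For $x\in\TT$, we write $|x|$ for the distance from $x$ to $0$. A \emph{character} is a homomorphism to $\CC^\times$. Recall that a graph is a Cayley graph if some group of automorphisms acts regularly on its vertices.

If $G$ is vertex-transitive, then $\bar d=\EE_v\,d(u,v)$ does not depend on $u$. Let $\bar d=\mu_1>\mu_2\ge\dots\ge\mu_n$ be the eigenvalues of $\cD/n$, so that
\[\partial_i=1-\mu_i/\bar d.\]
Averaging $d(u,v)\le d(u,w)+d(w,v)$ over $w$, and taking the trace of $\cD^2$, we get
\begin{equation}\label{basic}
D/2\le\bar d\le D,\qquad\sum_i\mu_i^2=\EE_{u,v}\,d(u,v)^2\le D^2.
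\end{equation}

If $G$ is a Cayley graph on $\Gamma$, then each character $\chi$ of $\Gamma$ is an eigenvector of $\cD/n$, with eigenvalue $\EE_g\,d(1,g)\chi(g)$. Likewise, if $\varphi$ is balanced, then $\chi\circ\varphi$ is an eigenvector of $M_{f,\varphi}/n$ with real eigenvalue $\hat f(\chi)$ for each character $\chi$ of $A$. The remaining eigenvalues of $M_{f,\varphi}$ are $0$.

We use the following classical theorem of Jordan. The explicit bound is due to Collins \cite{C}.

\begin{theorem}\label{jordan}
For each $k$ there is an integer $J(k)$ such that every finite subgroup of $\mathrm{GL}_k(\CC)$ has an abelian normal subgroup of index at most $J(k)$. For $k\ge71$ one may take $J(k)=(k+1)!$.
\end{theorem}

We apply it to the action of automorphisms on the dominant eigenspaces. This action is the basis of Szegedy's symmetry preserving regularity lemma \cite{S} (see also \cite{LS}), and the use of Jordan's theorem to obtain abelian limits goes back to Turing \cite{Tu} and Gelander \cite{Ge}.

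\begin{lemma}\label{subgroup}
Let a finite group $\Gamma$ act transitively on $G$ by automorphisms, and let $k$ be a positive integer. Let $W_k\subseteq\CC^{V(G)}$ be the sum of the eigenspaces of $\cD/n$ whose eigenvalues exceed $D/\sqrt k$ in absolute value, and let $N$ be the kernel of the action of $\Gamma$ on $W_k$. Then $\Gamma$ has a normal subgroup $H\supseteq N$ of index at most $J(k)$ such that:
\begin{enumerate}[(a)]
\item $H/N$ is a product of at most $k$ cyclic groups;
\item $H$ has at most $J(k)$ orbits on $V(G)$, all of the same size;
\item each eigenspace in $W_k$ contains a vector $y\ne0$ such that, for some character $\chi$ of $H$, we have $y(hv)=\chi(h)y(v)$ for all $h\in H$ and $v\in V(G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $\Gamma$ preserves each eigenspace, and $\dim W_k\le k$ by \eqref{basic}. Apply Theorem \ref{jordan} to $\Gamma/N$ and let $H$ be the preimage of the resulting subgroup. The finite abelian group $H/N$ can be diagonalized on each eigenspace in $W_k$, which gives (a) and (c). Part (b) holds because $\Gamma/H$ permutes the orbits of $H$ transitively.
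\end{proof}

\section{Structure of the distance matrix}\label{structure section}

In this section we prove Theorem \ref{structure}.

\subsection{From graphs to profiles: proof of Theorem \ref{structure}(i)}

We deduce part (i) from a more precise statement, which we will use again for Theorem \ref{gap}.

\begin{lemma}\label{model}
Let $G$ be vertex-transitive, let $k$ be a positive integer, and set $J=J(k)$ and $R=\lceil\sqrt{JD}\rceil+2J$. There are a profile $(A,S,f)$, with $A$ a product of at most $k$ cyclic groups, a balanced map $\varphi\colon V(G)\to A$, and an orthogonal projection $P$ such that:
\begin{enumerate}[(a)]
\item $P$ commutes with $\cD$, and fixes $\one$ and every vector of $W_k$;
\item every entry of $P\cD-R\,M_{f,\varphi}$ has absolute value at most $5R$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{structure}(i) assuming Lemma \ref{model}]
Take $k=\lceil4/\eps^2\rceil$. The image of $I-P$ is orthogonal to $W_k$, so
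\[\|\cD-P\cD\|=\|\cD(I-P)\|\le nD/\sqrt k\le\eps nD/2.\]
Also $\|P\cD-R\,M_{f,\varphi}\|\le5Rn$, and $5R\le\eps D/2$ once $D$ is large in terms of $\eps$.
\end{proof}

To prove the lemma we compare the average distance and the least distance between orbits of $N$. The first will become $f$, and the second will become the word length.

\begin{proof}[Proof of Lemma \ref{model}]
Let $N$ and $H$ be given by Lemma \ref{subgroup} for $\Gamma=\operatorname{Aut}(G)$. Let $P$ be the average of the permutation matrices of the elements of $N$. This is the orthogonal projection onto the $N$-invariant vectors, so (a) holds. The symmetric matrix $B=P\cD$ has entries $B(u,v)=\EE_{g\in N}\,d(u,gv)$. It is constant on each product of two $N$-orbits, it is $\Gamma$-invariant because $N$ is normal, and
\begin{equation}\label{lip}
|B(u,v)-B(u',v')|\le d(u,u')+d(v,v').
\end{equation}

We first move all vertices into one $H$-orbit $V_0$. If two distinct $H$-orbits are joined by an edge, then the bipartite graph between them is regular of positive degree, since $H$ is transitive on each side and the sides have equal size. It therefore has a perfect matching. As $G$ is connected, each orbit is linked to $V_0$ by a chain of fewer than $J$ such matchings. Composing them gives a map $\sigma\colon V(G)\to V_0$ which is the identity on $V_0$, maps each $H$-orbit bijectively to $V_0$, and satisfies $d(v,\sigma(v))\le J$ for all $v$.

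The abelian group $H/N$ acts transitively on the set of $N$-orbits in $V_0$. The induced permutation group $A$ is a quotient of $H/N$, and it acts regularly because it is abelian and transitive. Fix an $N$-orbit $F_0\subseteq V_0$ and let $F_a$ be its image under $a\in A$. Set $\varphi(v)=a$ when $\sigma(v)\in F_a$. The sets $F_a$ have equal size, so $\varphi$ is balanced.

Let $b(a)$ be the value of $B$ on $F_0\times F_a$, and let $\delta(a)$ be the least distance between $F_0$ and $F_a$. By invariance, the corresponding quantities for $F_a$ and $F_{a'}$ are $b(a'-a)$ and $\delta(a'-a)$. Hence $b$ and $\delta$ are even. Moreover,
\begin{equation}\label{bdelta}
b(a)\ge\delta(a),\qquad|b(a+s)-b(a)|\le\delta(s)\qquad(a,s\in A),
\end{equation}
where the second inequality is \eqref{lip} applied to $u=u'\in F_0$ and a closest pair $v\in F_a$, $v'\in F_{a+s}$.

Set $S=\{s\in A:\delta(s)\le R\}$ and $L=\lceil\sqrt{JD}\rceil$. Cut a shortest path from $F_0$ to $F_a$ into $\lceil\delta(a)/L\rceil$ pieces of length at most $L$. If $v,v'$ are the ends of a piece, then $d(\sigma(v),\sigma(v'))\le L+2J=R$, so $\varphi(v')-\varphi(v)\in S$. Thus $S$ generates $A$, and
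\begin{equation}\label{word}
|a|_S\le\frac{\delta(a)}L+1=\frac{\delta(a)}R+\frac{2J\delta(a)}{LR}+1\le\frac{\delta(a)}R+3,
\end{equation}
since $J\delta(a)\le JD\le LR$.

Now let $f(a)=\lceil b(a)/R\rceil+3$. By \eqref{bdelta} and \eqref{word}, $(A,S,f)$ is a profile, and clearly $|Rf(a)-b(a)|\le4R$. Finally, \eqref{lip} gives
\[|B(u,v)-b(\varphi(v)-\varphi(u))|=|B(u,v)-B(\sigma(u),\sigma(v))|\le2J\le R,\]
and (b) follows.
\end{proof}

\subsection{From profiles to graphs: proof of Theorem \ref{structure}(ii)}

In a lamplighter group, the length of an element is governed by the shortest walk that visits all of its lit lamps \cite{P}. We design a system of lamps for which the shortest walk from $0$ to $a$ that visits every lamp has length exactly $f(a)$.

Fix a profile $(A,S,f)$. Since $f(a)\ge|a|_S$, for each $a\in A$ we may choose a sequence $0=a_0,a_1,\dots,a_{f(a)}=a$ whose consecutive differences lie in $S\cup\{0\}$. Let $X$ be the multigraph on $A$ with an edge $e(x,a,i)$ joining $x+a_{i-1}$ to $x+a_i$, for each $x,a\in A$ and $1\le i\le f(a)$. Loops are allowed, and distinct triples give distinct edges. We call $\{e(x,a,i):1\le i\le f(a)\}$ the \emph{route} from $x$ to $x+a$. The routes partition the edges of $X$, and $A$ acts on $X$ by translation, permuting the routes.

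\begin{lemma}\label{routes}
A walk in $X$ from $z$ to $z+b$ which uses every edge of some route has length at least $f(b)$.
\end{lemma}
\begin{proof}
We may assume $z=0$. Suppose the walk has length $t$ and uses the route from $x$ to $x+a$. From the multiset of its edges, remove one copy of each edge of that route. This leaves a multigraph $Y$ with $t-f(a)$ edges, whose vertices of odd degree are those occurring an odd number of times in the list $0,b,x,x+a$. Hence the list splits into two pairs which are joined in $Y$ by edge-disjoint, possibly empty, paths. According to the pairing, $t-f(a)$ is at least one of
\[|x|_S+|b-a-x|_S,\qquad|x+a|_S+|b-x|_S,\qquad|a|_S+|b|_S.\]
In each case $t-f(a)\ge|b-a'|_S$ for some $a'\in\{a,-a\}$. Therefore $t\ge f(a')+|b-a'|_S\ge f(b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}(ii)]
A \emph{lamp} is a set of edges of $X$ containing exactly one edge from each route. Let $\mathcal I$ be the set of lamps, and choose $m\ge2$ with $(1-1/m)^{|\mathcal I|}\ge1-\eps$. Let $G$ have vertex set $\ZZ_m^{\mathcal I}\times A$. Distinct vertices $(\xi,x)$ and $(\xi',x')$ are adjacent if $X$ has an edge $e$ joining $x$ and $x'$ such that $\xi$ and $\xi'$ agree on all lamps not containing $e$. The group $\ZZ_m^{\mathcal I}\rtimes A$ acts regularly on $G$ by automorphisms, so $G$ is a Cayley graph. Let $\varphi$ be the projection to $A$.

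Take $u=(\xi,x)$ and $v=(\xi',x+b)$. Every lamp contains an edge of the route from $x$ to $x+b$, so by following that route we can change $\xi$ into $\xi'$. Hence $d(u,v)\le f(b)$.

Now suppose that $\xi$ and $\xi'$ differ in every coordinate. A path from $u$ to $v$ gives a walk in $X$ of the same length which uses an edge of every lamp. If this walk missed an edge from each route, those edges would form a lamp that it avoids. So it uses a whole route, and Lemma \ref{routes} gives $d(u,v)=f(b)$.

Thus $D=\max f$. The symmetric matrix $M_{f,\varphi}-\cD$ has entries in $[0,D]$, at most $\eps n$ of which are nonzero in each row, so its norm is at most $\eps nD$.
\end{proof}

\section{Spectral gap}\label{gap section}

In this section we prove Theorems \ref{gap}, \ref{one} and \ref{coprime}. The first and third reduce to inequalities for functions on the circle, which are Lipschitz in one case and subadditive in the other.

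\subsection{Large diameter: proof of Theorem \ref{gap}}

In view of Lemma \ref{model}, it suffices to bound the Fourier coefficients of a profile.

\begin{lemma}\label{fourier}
For every profile $(A,S,f)$ and every nontrivial character $\chi$ of $A$,
\[-\frac4{\pi^2}\bar f-1\le\hat f(\chi)\le\kappa\bar f+1.\]
\end{lemma}

\begin{proof}[Proof of the bounds in Theorem \ref{gap} assuming Lemma \ref{fourier}]
Apply Lemma \ref{model} with $k=400$, so that $R=O(\sqrt D)$. Comparing row sums gives $|R\bar f-\bar d|\le5R$. Let $i\ge2$. If $|\mu_i|\le D/20$, then $|1-\partial_i|\le1/10$ and $\partial_i$ lies in the required range. Otherwise an eigenvector $y$ for $\mu_i$ lies in $W_k$, so $P\cD y=n\mu_iy$. Hence $\mu_i$ is within $5R$ of the Rayleigh quotient of $R\,M_{f,\varphi}/n$ at $y$. Since $y\perp\one$, Lemma \ref{fourier} gives
\[-\frac4{\pi^2}\bar d-O(R)\le\mu_i\le\kappa\bar d+O(R).\]
Dividing by $\bar d\ge D/2$ completes the proof.
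\end{proof}

We obtain Lemma \ref{fourier} from its continuous version.

\begin{lemma}\label{continuous}
If $\rho\colon[0,\pi]\to\RR$ is $1$-Lipschitz and $\rho(\pi)\ge\pi$, then
\[-\frac4{\pi^2}\int_0^\pi\rho(x)\,dx\le\int_0^\pi\rho(x)\cos x\,dx\le\kappa\int_0^\pi\rho(x)\,dx.\]
\end{lemma}
\begin{proof}
As $0<\kappa<1$, the function $\sin x-\kappa x$ changes sign at a unique $\beta\in(0,\pi)$. Integration by parts and the definition of $\kappa$ give
\begin{align*}
\int_0^\pi\rho(x)(\cos x-\kappa)\,dx&=-\kappa\pi\rho(\pi)-\int_0^\pi\rho'(x)(\sin x-\kappa x)\,dx\\
&\le-\kappa\pi^2+\int_0^\pi|\sin x-\kappa x|\,dx\\
&=-2\cos\beta-\kappa\left(\frac{\pi^2}2+\beta^2\right)\le0.
\end{align*}
Similarly, with $c=4/\pi^2$,
\[\int_0^\pi\rho(x)(\cos x+c)\,dx\ge c\pi^2-\int_0^\pi(\sin x+cx)\,dx=\frac{c\pi^2}2-2=0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{fourier}]
Write $\chi=e^{i\theta}$, where $\theta\colon A\to\TT$ has image $Z$ of order $q\ge2$. Let $\omega=\max_{s\in S}|\theta(s)|$. Then $2\pi/q\le\omega\le\pi$, and $\omega=\theta(s_0)$ for some $s_0\in S$. For $z\in Z$, let $g(z)$ be the average of $f$ on $\theta^{-1}(z)$. By the definition of a profile, $g$ is even, $g(z)\ge|z|/\omega$, and $|g(z+\omega)-g(z)|\le1$.

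Extend $g$ to almost every point of $\TT$ by rounding to the nearest point of $Z$, and set
\[h(x)=\frac1\omega\int_{-\omega/2}^{\omega/2}g(x+y)\,dy.\]
Then $h$ is even. It is $(1/\omega)$-Lipschitz, since $\omega h'(x)=g(x+\omega/2)-g(x-\omega/2)$ almost everywhere. Also $h(\pi)\ge\pi/\omega-1$, since $\omega/2+\pi/q\le\omega$. The average of $h$ is $\bar f$, and the average of $h(x)\cos x$ is $\eta\hat f(\chi)$, where
\[\eta=\sinc(\omega/2)\sinc(\pi/q)\in[1-\omega^2/12,\,1].\]
Lemma \ref{continuous}, applied to $\omega(h+1)$, now gives
\[-\frac4{\pi^2}(\bar f+1)\le\eta\hat f(\chi)\le\kappa(\bar f+1).\]
It remains to remove the factor $\eta$. Comparing $f$ with its translate by $s_0$ gives $|1-e^{i\omega}|\,|\hat f(\chi)|\le1$, so $|\hat f(\chi)|\le\pi/(2\omega)$. Therefore $(1-\eta)|\hat f(\chi)|\le\pi\omega/24<1/2$. As $\kappa$ and $4/\pi^2$ are less than $1/2$, the lemma follows.
\end{proof}

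Equality in Lemma \ref{continuous} holds on the left for $\rho(x)=x$, and on the right for $\rho(x)=\max\{x,2\beta-x\}$ with $\beta$ attaining the maximum that defines $\kappa$. Theorem \ref{structure}(ii) would turn the latter function into graphs of large degree. A direct construction gives degree $4$.

\begin{proof}[Proof of optimality in Theorem \ref{gap}]
For the cycle $C_n$, the character $a\mapsto e^{2\pi ia/n}$ has an eigenvalue $\mu$ with $\mu/\bar d\to\int_0^\pi x\cos x\,dx\big/\int_0^\pi x\,dx=-4/\pi^2$.

Now let $\beta$ attain the maximum that defines $\kappa$. For large $j$, put $m=2^j$ and $r=\lfloor\beta m/(2\pi)\rfloor\le m/2$, and let $K=\mathbb F_2[z]/((z+1)^r)$. In $K$ we have $z^m=1$, and any $r$ consecutive powers of $z$ form a basis. Let $G$ have vertex set $K\times\ZZ_m$, and join $(\xi,a)$ to $(\xi,a+1)$ and to $(\xi+z^a,a+1)$. The maps $(\xi,a)\mapsto(z^b\xi+\zeta,a+b)$ form a regular group of automorphisms. So $G$ is a $4$-regular Cayley graph on $K\rtimes\ZZ_m$, which is a quotient of the lamplighter group $\ZZ_2\wr\ZZ$.

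The second coordinate of a walk from $(0,0)$ lifts to a walk on $\ZZ$. If that walk has range $[b,b+w]$, the possible final values of the first coordinate are exactly the span of $z^b,\dots,z^{b+w-1}$. The shortest walk on $\ZZ$ from $0$ to $a$ whose range has length at least $w$ takes
\[f_w(a)=\max\{|a|,\,2w-|a|\}\]
steps. For $w\le m/2$, this is minimized in each residue class modulo $m$ by a representative with $|a|\le m/2$, and we use such representatives. Thus $d((0,0),(\xi,a))\le f_r(a)$ for every $\xi$.

On the other hand, let $w=r-2j$. At most $m$ intervals of length $w$ contain $0$, so walks whose range has length at most $w$ reach at most $m2^w=|K|/m$ values of $\xi$. For all other $\xi$, the distance is at least $f_w(a)\ge f_r(a)-4j$. Hence $\EE_\xi\,d((0,0),(\xi,a))=f_r(a)+O(\log m)$. The eigenvalue $\mu$ of the character $(\xi,a)\mapsto e^{2\pi ia/m}$ therefore satisfies
\[\frac\mu{\bar d}\longrightarrow\frac{\int_0^\pi\max\{x,2\beta-x\}\cos x\,dx}{\int_0^\pi\max\{x,2\beta-x\}\,dx}=\frac{-2\cos\beta}{\beta^2+\pi^2/2}=\kappa.\]
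Since $D\ge m/2$, the bounds already proved give $\partial_2\to1-\kappa$, and likewise $\partial_n(C_n)\to1+4/\pi^2$.
\end{proof}

\subsection{Spectral gap tending to $1$: proof of Theorem \ref{one}}

Sufficiency in part (i) is the usual multiplicity argument for quasirandom groups \cite{Go}.

\begin{proof}[Proof of Theorem \ref{one}(i)]
Suppose $\Gamma$ acts transitively on $G$ and has no nontrivial representation of dimension less than $m$. For $i\ge2$, the eigenspace of $\mu_i$ contains no nonzero invariant vector, so its dimension is at least $m$. By \eqref{basic}, $|1-\partial_i|\le2/\sqrt m$.

Conversely, suppose that arbitrarily large groups $\Gamma\in\mathcal F$ have a nontrivial irreducible unitary representation $\tau$ of a fixed dimension $m$. Let $\psi=\frac1m\operatorname{Re}\operatorname{tr}\tau$. Then $|\psi|\le1$, and the orthogonality relations give $\EE\psi=0$ and $\EE\psi^2\ge1/(2m^2)$. So the positive and negative parts of $\psi$ satisfy $\EE\psi_+=\EE\psi_-\ge c$, where $c=1/(4m^2)$.

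Let $S_0$ be a symmetric generating set of $\Gamma$ of size at most $2\log_2n$, and let $G$ be the Cayley graph with generators $S_0\cup\{g:\psi(g)\le0\}$. Its degree is at least $cn$, so $D\le3/c$. For $g\notin S_0\cup\{1\}$ we have $d(1,g)\psi(g)\ge\psi(g)+\psi_+(g)$, and hence $\EE_g\,d(1,g)\psi(g)\ge c-o(1)$. This quantity is the average eigenvalue of the Hermitian matrix $\EE_g\,d(1,g)\tau(g)$. By the decomposition of the regular representation, the eigenvalues of that matrix are among $\mu_2,\dots,\mu_n$. Thus $\partial_2\le1-c^2/3+o(1)$.
\end{proof}

For part (ii), we show that large cyclic quotients allow us to approximate a product of tori. On a product of metric spaces we always use the maximum of the coordinate distances.

\begin{lemma}\label{torus}
Suppose $\mathcal F$ fails the condition in Theorem \ref{one}(ii). Then there are a flat torus $\Lambda$ of positive dimension, Cayley graphs $G_j$ on groups $\Gamma_j\in\mathcal F$, maps $c_j\colon\Gamma_j\to X=\Lambda^5$, and positive numbers $\delta_j\to0$ such that
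\[\delta_j\,d_{G_j}(g,g')=d_X(c_j(g),c_j(g'))+O(\delta_j)\]
uniformly in $g,g'$, and the image under $c_j$ of the uniform measure converges weakly to Haar measure on $X$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{one}(ii) assuming Lemma \ref{torus}]
Suppose the condition holds, and let $\Gamma\in\mathcal F$ act transitively on $G$. Fix $k$, and suppose $|\mu_i|>D/\sqrt k$ for some $i\ge2$. Take $H$, $y$ and $\chi$ from Lemma \ref{subgroup} for this eigenvalue, scaled so that $\max|y|=y(v_0)=1$. For adjacent $u,v$,
\[|\mu_i|\,|y(u)-y(v)|=\big|\EE_w\,(d(u,w)-d(v,w))y(w)\big|\le1.\]
Since $y\perp\one$, some vertex has $\operatorname{Re}y\le0$. Following a path to it from $v_0$, we see that $y$ takes at least $|\mu_i|$ distinct values. But $y$ takes at most $J(k)|\chi(H)|$ values, and $|\chi(H)|$ is bounded in terms of $k$ by hypothesis. So $D$ is bounded in terms of $k$. For larger $D$ we thus have $|1-\partial_i|\le2/\sqrt k$ for all $i\ge2$, as required.

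Now suppose the condition fails, and apply Lemma \ref{torus}. The diameter of $G_j$ is of order $1/\delta_j$, so it tends to infinity. The space $X$ contains an isometric copy of a small cube in $\ell_\infty^5$, and every five-point metric space embeds isometrically in $\ell_\infty^5$. Hence there are $z_1,\dots,z_5\in X$ whose distances are $\eta$ times those of $K_{2,3}$, for some $\eta>0$. Give weight $w_a=3$ to the points in the part of size two and $w_a=-2$ to the others. Then
\[\sum_aw_a=0,\qquad\sum_a|w_a|=12,\qquad\sum_{a,b}w_aw_b\,d_X(z_a,z_b)=12\eta.\]
By weak convergence, for large $j$ there are disjoint sets $U_1,\dots,U_5\subseteq\Gamma_j$ of a common size $u=\Omega(n)$ such that $c_j(U_a)$ lies within $\eta/48$ of $z_a$. The vector $y=\sum_aw_a\one_{U_a}$ is orthogonal to $\one$ and satisfies
\[y^\intercal y=30u,\qquad y^\intercal\cD y\ge(6\eta-o(1))u^2/\delta_j.\]
Thus $\mu_2=\Omega(D)$, and $\partial_2(G_j)$ stays bounded away from $1$.
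\end{proof}

\begin{proof}[Proof of Lemma \ref{torus}]
There are $\Gamma_j\in\mathcal F$, subgroups $H_j$ of bounded index, and homomorphisms $\theta_j\colon H_j\to\TT$ with $|\theta_j(H_j)|\to\infty$. After passing to normal cores and to a subsequence, we may assume that $H_j$ is normal and that $\Gamma_j/H_j$ is a fixed group $Q$. Let $Q$, and hence $\Gamma_j$, act on $\TT^Q$ by $(g\cdot z)_x=z_{g^{-1}x}$. Choose coset representatives $t_x\in\Gamma_j$ for $x\in Q$. The homomorphism $\Theta_j\colon H_j\to\TT^Q$ given by $\Theta_j(h)_x=\theta_j(t_x^{-1}ht_x)$ satisfies
\begin{equation}\label{equivariant}
\Theta_j(ghg^{-1})=g\cdot\Theta_j(h)\qquad(g\in\Gamma_j,\ h\in H_j).
\end{equation}

Along a subsequence, the groups $\Theta_j(H_j)$ converge in the Hausdorff metric to a closed $Q$-invariant subgroup $\Lambda$. The torus $\TT^Q/\Lambda$ has a neighborhood of $0$ containing no nontrivial subgroup, so $\Theta_j(H_j)\subseteq\Lambda$ for large $j$. In particular $\Lambda$ is infinite. Multiplying $\Theta_j$ by the number of components of $\Lambda$, we may assume that $\Lambda$ is a torus of positive dimension. Give it the flat Riemannian metric induced from $\TT^Q$. Then $X=\Lambda^5$ is a geodesic space on which $Q$ and all translations act by isometries.

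The subgroup $\{(z,mz,\dots,m^4z):z\in\Lambda\}$ is $O(1/m)$-dense in $X$. So if integers $m_j$ tend to infinity slowly enough, the images of $\Phi_j=(\Theta_j,m_j\Theta_j,\dots,m_j^4\Theta_j)$ converge to $X$. We pass from $H_j$ to $\Gamma_j$ by the transfer construction, setting
\[c_j(g)=\sum_{x\in Q}\Phi_j\big(g\,t_{g^{-1}x}\,t_x^{-1}\big).\]
From \eqref{equivariant} and the factorization
\[gg'\,t_{(gg')^{-1}x}\,t_x^{-1}=g\big(g'\,t_{(gg')^{-1}x}\,t_{g^{-1}x}^{-1}\big)g^{-1}\cdot\big(g\,t_{g^{-1}x}\,t_x^{-1}\big)\]
we obtain
\begin{equation}\label{cocycle}
c_j(gg')=c_j(g)+g\cdot c_j(g').
\end{equation}
On $H_j$ we have $c_j=|Q|\Phi_j$, so $c_j(H_j)$ is a $\delta_j^2$-dense subgroup of $X$ for some $\delta_j\to0$. By \eqref{cocycle}, the image of the uniform measure is invariant under translation by this subgroup. It therefore converges to Haar measure.

Let $G_j$ join distinct $g,g'\in\Gamma_j$ when $d_X(c_j(g),c_j(g'))\le\delta_j$. By \eqref{cocycle} this is a Cayley graph, and clearly $\delta_jd_{G_j}(g,g')\ge d_X(c_j(g),c_j(g'))$. For the reverse inequality, cut a geodesic in $X$ into pieces of length at most $\delta_j-2\delta_j^2$, and move each division point by at most $\delta_j^2$ into $c_j(\Gamma_j)$. This gives
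\[d_{G_j}(g,g')\le\frac{d_X(c_j(g),c_j(g'))}{\delta_j-2\delta_j^2}+1.\qedhere\]
\end{proof}

\subsection{Orders with no small prime factor: proof of Theorem \ref{coprime}}

Here the diameter may be small, so we use only the triangle inequality. The reduction to a subadditive function is as in \cite{BJST}, and the new ingredient is the following asymptotically sharp estimate. Let $\lambda_q=\lambda/\sinc^2(\pi/q)$. This is decreasing in $q\ge2$ and equals $\lambda+O(q^{-2})$.

\begin{lemma}\label{cyclic}
Let $q\ge2$, and let $g\colon\ZZ_q\to\RR_{\ge0}$ be even and satisfy $g(a+b)\le g(a)+g(b)$. Then
\[\sum_ag(a)\cos(2\pi a/q)\le\lambda_q\sum_ag(a).\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{coprime} assuming Lemma \ref{cyclic}]
For the first claim we may assume $\ell\ge J(100)$ and $\mu_2>\bar d/5\ge D/10$. Take $H$, $y$ and $\chi$ from Lemma \ref{subgroup} for $k=100$ and the eigenvalue $\mu_2$. The number of $H$-orbits divides $n$ and is at most $\ell$, so $H$ is transitive. For a fixed vertex $v$ we have $y(v)\ne0$, and the eigenvalue equation at $v$ reads
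\[\mu_2=\EE_{h\in H}\,d(v,hv)\chi(h).\]
The character $\chi$ is nontrivial because $y\perp\one$, and it is trivial on the stabilizer of $v$. Its order $q$ therefore divides $n$, so $q>\ell$. Let $g(a)$ be the average of $d(v,hv)$ over those $h$ with $\chi(h)=e^{2\pi ia/q}$. Then $g$ is even with average $\bar d$, and averaging $d(v,hh'v)\le d(v,hv)+d(v,h'v)$ shows that it is subadditive. Lemma \ref{cyclic} gives $\mu_2\le\lambda_q\bar d$, so $\partial_2\ge1-\lambda_\ell$.

For a Cayley graph on an abelian group of odd order, the characters form an eigenbasis, and the same argument applies with $q\ge3$ odd. For $q\ge5$ we have $\lambda_q\le\lambda_5<0.249$. For $q=3$ we have $g(0)\le2g(1)$, so $\mu_2/\bar d=(g(0)-g(1))/(g(0)+2g(1))\le1/4$. Hence $\partial_2\ge3/4$. This is optimal, since $\partial_2(K_{m,m,m})=1-\frac{m-2}{4m-2}$.

Finally, consider the Cayley graph on $\ZZ_n$ generated by those $a$ for which $2\pi a/n\in\TT$ is at distance at least $\alpha$ from $0$. For large $n$ these are more than half of the elements, so all other nonzero elements are at distance $2$ from $0$. The character $e^{2\pi ia/n}$ gives
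\[1-\partial_2\ge\frac{2\sin\alpha}{2\pi+2\alpha}-O(1/n)=\lambda-O(1/n).\qedhere\]
\end{proof}

It remains to prove Lemma \ref{cyclic}. We pass to the circle by the interpolation of Gomory and Johnson \cite{GJ}. We then choose weights for the triangle inequalities by coupling uniform distributions, as in the theory of joint mixability \cite{WW}.

\begin{proof}[Proof of Lemma \ref{cyclic}]
Let $\zeta$ be uniform on $[0,1)$, and define $\rho\colon\TT\to\RR$ by $\rho(2\pi x/q)=\EE\,g(\lfloor x+\zeta\rfloor)$. This is the piecewise linear interpolation of $g$, so it is even. It is subadditive because $\lfloor x+y+\zeta\rfloor-\lfloor x+\zeta\rfloor$ has the same distribution as $\lfloor y+\zeta\rfloor$. Interpolation preserves the average and multiplies the first Fourier coefficient by $\sinc^2(\pi/q)$. It therefore suffices to show that $\int_\TT\rho(x)(\cos x-\lambda)\,dx\le0$.

Let $U(r)$ be the average of $\rho$ on $[-r,r]$, and let $V(s)$ be its average on $[\pi-s,\pi+s]$. We claim that
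\begin{equation}\label{UV}
U(r)\le2V(s)\qquad\text{for }0<r\le s.
\end{equation}
Choose $a,b\in\RR^3$ of length $s$ at distance $r$ from each other, and let $w$ be uniform on the unit sphere. By Archimedes' theorem, $\langle a,w\rangle$ and $\langle b,w\rangle$ are uniform on $[-s,s]$, and their difference is uniform on $[-r,r]$. Averaging the inequality $\rho(\langle a-b,w\rangle)\le\rho(\pi+\langle a,w\rangle)+\rho(\pi+\langle b,w\rangle)$ gives \eqref{UV}.

Since $\lambda=\cos\alpha$, for $x\in\TT$ we have
\[\cos x-\lambda=\int_0^\alpha\one_{|x|\le r}\sin r\,dr-\int_0^{\pi-\alpha}\one_{|x-\pi|\le s}\sin s\,ds.\]
Let $F(r)=\sin r-r\cos r$, so that $F'(r)=r\sin r$ and $F$ is increasing on $[0,\pi]$. The equation $\tan\alpha=\pi+\alpha$ gives $F(\alpha)=\pi\lambda$ and $F(\pi-\alpha)=2\pi\lambda$. Hence $F(s(r))=2F(r)$ defines an increasing bijection $s\colon[0,\alpha]\to[0,\pi-\alpha]$ with $s(r)\ge r$. By \eqref{UV},
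\begin{align*}
\int_\TT\rho(x)(\cos x-\lambda)\,dx&=2\int_0^\alpha U(r)\,dF(r)-2\int_0^{\pi-\alpha}V(s)\,dF(s)\\
&=2\int_0^\alpha\big(U(r)-2V(s(r))\big)\,dF(r)\le0.\qedhere
\end{align*}
\end{proof}

\section{Concluding Remarks}

Our use of Jordan's theorem is expensive. The constant $C$ in Theorem \ref{gap} is very large, and the proof of Theorem \ref{structure} gives $D_0(\eps)=\exp(O(\eps^{-2}\log(2/\eps)))$. We do not know whether $D_0$ can be taken polynomial in $1/\eps$.

The graphs in Theorem \ref{structure}(ii) have large degree, whereas degree $4$ suffices for the extremal profile in Theorem \ref{gap}. It would be interesting to know which profiles arise in the limit from graphs of bounded degree. The extremal groups in Theorem \ref{gap} are also nonabelian, and we leave open the optimal gap for Cayley graphs of large diameter on abelian groups. By Theorems \ref{gap} and \ref{one}(ii), it lies in $[1-\kappa,1)$. Finally, the norm in Theorem \ref{structure} controls the sum of the distances between any two sets of vertices up to $\eps n^2D$. This may give a way to find the optimal Cheeger constant of $\DL$, in the sense of \cite{BJST}, for vertex-transitive graphs of large diameter.

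\end{document}
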